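\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\ccF}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\let\phi=\varphi
\let\eps=\varepsilon
\let\sm=\smallsetminus

\begin{document}

\title{Weighted graphs below the Andr\'asfai-Erd\H{o}s-S\'os threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C22, 05C15}
\keywords{Weighted graphs, minimum degree, chromatic threshold}

\begin{abstract}
L\"uders and Reiher found the minimum degree that forces a weighted graph avoiding the family $\ccF_t$ of Ramsey-Tur\'an theory to be homomorphic to the extremal configuration. We determine the chromatic threshold of $\ccF_t$ for every $t\ge 5$. For even $t$ we describe all $\ccF_t$-free weighted graphs above this threshold and obtain the optimal degree condition for every number of colours.
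\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simple graphs}
The effect of the minimum degree on the chromatic number of a triangle-free graph is known precisely.

\begin{thm}\label{thm:K3}
Let $T$ be a triangle-free graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $\delta(T)>\frac25n$, then $T$ is bipartite.
\item[(b)] If $\delta(T)>\frac{10}{29}n$, then $\chi(T)\le 3$.
\item[(c)] If $\delta(T)>\frac13n$, then $\chi(T)\le 4$.
\item[(d)] If $\delta(T)>(\frac13+\eps)n$ with $\eps>0$, then $T$ is homomorphic to a triangle-free graph whose order is bounded in terms of $\eps$.
\end{enumerate}
\end{thm}

These statements are due, in this order, to Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}, Jin~\cite{Jin}, Brandt and Thomass\'e~\cite{BT} (see also~\cite{LPR}), and {\L}uczak~\cite{Lu}. None of the constants can be lowered. The pentagon shows this for~(a), and H\"aggkvist~\cite{Ha} found a four-chromatic example with $\delta(T)=\frac{10}{29}n$. Hajnal (see~\cite{ES}) constructed examples with $\delta(T)\ge(\frac13-o(1))n$ and arbitrarily large chromatic number.

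Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Ni} extended the theory to $K_{r+1}$-free graphs with minimum degree above $\frac{2r-3}{2r-1}n$, by reducing to joins of a clique with a triangle-free graph. Our aim is a weighted counterpart of their results.

\subsection{Weighted graphs}
We follow the terminology of L\"uders and Reiher~\cite{LR}. A \emph{coloured graph} $G=(V,w)$ is given by a symmetric function $w\colon V^2\to\{0,1,2\}$ that vanishes on the diagonal. Pairs of weight $0$, $1$, $2$ are \emph{green}, \emph{blue}, \emph{red}; in particular, every vertex counts as green to itself. The degree of $x$ is $\sum_v w(x,v)$, and $\delta(G)$ is the minimum degree. A \emph{homomorphism} is a map between vertex sets that does not decrease weights.

The blue and red edges form the \emph{underlying graph} of $G$. Adjacency, cliques, independent sets, and the chromatic number $\chi(G)$ refer to this graph. We write $RK_r$ for the red clique of order $r$, and $RK_r^-$ for the clique of order $r$ with one blue edge and all other edges red.

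The family $\ccF_t$ comes from the work of Erd\H{o}s, Hajnal, S\'os, and Szemer\'edi~\cite{EHSS} on Ramsey-Tur\'an densities. We only need to know what avoiding it means.

\begin{dfn}
A coloured graph is \emph{$\ccF_t$-free} if $|X|+|Y|<t$ whenever $Y$ is a clique and $X\subseteq Y$ is a nonempty red clique. The \emph{chromatic threshold} $\delta_\chi(\ccF_t)$ is the infimum of all $\theta$ such that the $\ccF_t$-free coloured graphs $G$ with $\delta(G)\ge\theta|V(G)|$ have bounded chromatic number.
\end{dfn}

To our knowledge, the strongest earlier result on such graphs of large minimum degree is the following.

\begin{thm}[L\"uders and Reiher]\label{thm:LR}
Let $G$ be a coloured graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $r\ge2$, $G$ is $\ccF_{2r+1}$-free, and $\delta(G)>\frac{6r-8}{3r-1}n$, then $G$ is homomorphic to $RK_r$.
\item[(b)] If $r\ge3$, $G$ is $\ccF_{2r}$-free, and $\delta(G)>\frac{14r-24}{7r-5}n$, then $G$ is homomorphic to $RK_r^-$.
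\end{enumerate}
\end{thm}

Both constants are optimal for these conclusions. We study what happens at smaller degrees, and for this a change of scale is convenient. For $x\in V$ set
\[
\phi_x(v)=1-\tfrac12w(x,v)\,.
\]
A measure $\mu$ on $V$ is \emph{feasible} if $\sum_v\phi_x(v)\mu(v)\le1$ for every $x\in V$, and $\mu(V)$ is its \emph{mass}. The inequality $\delta(G)>(2-2/M)n$ holds if and only if some uniform feasible measure has mass greater than $M$. Conversely, a feasible measure of mass $M$ with positive rational values yields blow-ups of $G$ with $\delta\ge(2-2/M)n$. Blowing up affects neither $\ccF_t$-freeness nor $\chi$.

Masses add up under \emph{red joins}, i.e., when disjoint coloured graphs are connected by red edges only. A single vertex carries mass $1$. A simple graph $T$ with $\delta(T)\ge\alpha|V(T)|$ carries mass $\frac{2}{2-\alpha}$ when its edges are coloured blue, and mass $\frac1{1-\alpha}$ when they are coloured red.

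\subsection{Results}
For odd indices we prove the following.

\begin{thm}\label{thm:odd}
We have $\delta_\chi(\ccF_5)=\frac23$, and $\delta_\chi(\ccF_{2r+1})=\frac{30r-44}{15r-7}$ for all $r\ge3$.
\end{thm}

The corresponding masses are $\frac32$ and $r-\frac7{15}$. Red copies of Hajnal's graphs give the lower bound for $\ccF_5$. For $r\ge3$ take the red join of a blue Hajnal graph, a blue edge, and $RK_{r-3}$. Its cliques have at most $r+1$ vertices and its red cliques at most $r-1$. Its mass approaches $\frac65+\frac43+r-3=r-\frac7{15}$.

Red $K_{r+1}$-free graphs of unbounded chromatic number only reach mass $r-\frac12$. So, in contrast to Theorem~\ref{thm:LR}(a), the answer for $r\ge 3$ is not twice the answer for simple graphs.

For even indices we obtain a complete description, valid for mass greater than $r-\frac45$.

\begin{thm}\label{thm:even}
Let $r\ge3$ and let $G$ be a coloured graph on $n$ vertices with $\delta(G)>\frac{10r-18}{5r-4}n$. Then $G$ is $\ccF_{2r}$-free if and only if its vertex set can be partitioned into possibly empty sets $B_1,C_1,\dots,B_{r-1},C_{r-1}$ such that
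\begin{enumerate}
\item[(i)] no set $V_i=B_i\cup C_i$ spans a red edge or a blue triangle,
\item[(ii)] every $B_i$ is independent,
\item[(iii)] and all edges between $C_i$ and $C_j$ are green for $i\ne j$.
\end{enumerate}
\end{thm}

This allows us to transfer the theory of dense triangle-free graphs without any loss. Let $\theta_r(\alpha)=2-2/M$, where $M=r-2+\frac2{2-\alpha}$.

\begin{thm}\label{thm:transfer}
Let $r\ge3$ and $\frac13\le\alpha\le\frac12$. If $G$ is an $\ccF_{2r}$-free coloured graph on $n$ vertices with $\delta(G)>\theta_r(\alpha)n$, then there is a triangle-free graph $T$ with $\delta(T)>\alpha|V(T)|$ such that the underlying graph of $G$ is homomorphic to the join of $K_{r-2}$ and $T$.
\end{thm}

\begin{cor}\label{cor:profile}
Let $r\ge3$ and let $G$ be an $\ccF_{2r}$-free coloured graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $\delta(G)>\frac{8r-14}{4r-3}n$, then $\chi(G)\le r$.
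\item[(b)] If $\delta(G)>\frac{48r-86}{24r-19}n$, then $\chi(G)\le r+1$.
\item[(c)] If $\delta(G)>\frac{10r-18}{5r-4}n$, then $\chi(G)\le r+2$.
\item[(d)] If $\delta(G)>\bigl(\frac{10r-18}{5r-4}+\eps\bigr)n$ with $\eps>0$, then $G$ is homomorphic to an $\ccF_{2r}$-free coloured graph whose order is bounded in terms of $r$ and $\eps$.
\end{enumerate}
All constants are optimal, and $\delta_\chi(\ccF_{2r})=\frac{10r-18}{5r-4}$.
\end{cor}

For optimality, join $RK_{r-2}$ in red to a blue copy of the pentagon, of H\"aggkvist's graph, or of one of Hajnal's graphs.

It turns out that Theorem~\ref{thm:LR}(b) is the first of a sequence of sharp results. For $1\le k\le r-1$ let $J_{r,k}$ have vertices $b_1,\dots,b_{r-1},c_1,\dots,c_k$, where the edges $b_ic_i$ are blue, the edges $c_ic_j$ are green, and all others are red. Thus $J_{r,1}=RK_r^-$, while $J_{r,2}$ is the extremal example in~\cite{LR}.

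\begin{cor}\label{cor:J}
Let $r\ge3$ and let $G$ be an $\ccF_{2r}$-free coloured graph on $n$ vertices. If $\delta(G)>\frac{8r-14}{4r-3}n$, then $G$ is homomorphic to $J_{r,r-1}$. If $1\le k\le r-2$ and
\[
\delta(G)>\Bigl(2-\frac{2(4k+3)}{(4k+3)r-(3k+2)}\Bigr)n\,,
\]
then $G$ is homomorphic to $J_{r,k}$. All constants are optimal.
\end{cor}

For odd $t\ge7$ we determine the threshold only. The analogues of Theorem~\ref{thm:even} and Corollary~\ref{cor:profile} remain open in that case.

\section{Excluding large cliques}

Throughout the proofs, $\mu$ is a feasible measure and $M$ is its mass. We abbreviate $X\cup\{v\}$ and $X\sm\{v\}$ to $X+v$ and $X-v$, and put $\phi_X=\sum_{x\in X}\phi_x$. A vertex is \emph{red to} a set if it is red to all its members. If $y$ is the only vertex of a clique $Y$ that is green to $v$, then $Y-y+v$ is a clique again. We say that it arises by \emph{swapping $v$ into $Y$}.

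Our basic tool is the weighting argument of~\cite{LR}. For a combination $h=\sum_x\gamma_x\phi_x$ with all $\gamma_x\ge0$ write $\|h\|=\sum_x\gamma_x$. Feasibility gives $\sum_vh(v)\mu(v)\le\|h\|$. Hence, for every real $c$ and every set $S$ of vertices,
\begin{equation}\label{eq:basic}
h\ge1+c\one_S\quad\text{implies}\quad M+c\mu(S)\le\|h\|\,.
\end{equation}
In particular, $h\ge1$ implies $M\le\|h\|$. The hypothesis only has to be checked on the support of $\mu$.

The next lemma is what the proof of~\cite[Lemma~2.1]{LR} yields when its two cases are estimated separately.

\begin{lemma}\label{lem:cliques}
Let $q$ be the largest order of a clique in $G$ and let $1\le k<q$. If no $q$-clique contains a red $(k+1)$-clique, then $M\le\max\bigl\{\frac{q+k-1}2,\frac{q+2k}3\bigr\}$.
\end{lemma}

\begin{proof}
Put $c_j=\min\{q-j,\,2(k-j)+1\}$. Call $j\in[0,k]$ \emph{good} if some $q$-clique $Y$ contains a red $j$-clique $X$ and at least $c_j$ further vertices that are red to $X$. Since $0$ is good and $k$ is not, there is a good $j<k$ such that $j+1$ is not good. Fix $X$ and $Y$ for this $j$. Every vertex is green to some vertex of $Y$.

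Suppose first that $j\le2k-q$, so that $c_j=q-j$. Let $h=\phi_X+\frac23\phi_{Y\sm X}$. A vertex $v$ with $h(v)<1$ is green to one vertex of $Y\sm X$ and red to the rest of $Y$. Swapping it into $Y$ and adding it to $X$ would show that $j+1$ is good. Hence $h\ge1$ and $M\le\frac{2q+j}3\le\frac{q+2k}3$.

Otherwise $c_j=2(k-j)+1$, and we let $h=\phi_X+\frac12\phi_{Y\sm X}$. A vertex $v$ with $h(v)<1$ is red to $X$, green to exactly one vertex of $Y\sm X$, and blue to at most one. As $c_{j+1}\le c_j-2$, the same swap would show that $j+1$ is good. Hence $M\le\frac{q+j}2\le\frac{q+k-1}2$.
\end{proof}

\begin{cor}\label{cor:cliques}
If $G$ is $\ccF_{2r}$-free and $M>r-1$, then $G$ has no $(r+1)$-clique. If $G$ is $\ccF_{2r+1}$-free and $M>r-\frac12$, then $G$ has no $(r+2)$-clique.
\end{cor}

\begin{proof}
Otherwise apply Lemma~\ref{lem:cliques} with $k=2r-1-q$ or $k=2r-q$, respectively.
\end{proof}

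\section{The proof of Theorem~\ref{thm:odd}}

A graph of very large chromatic number has two adjacent vertices with nearly the same densities into all classes of a regular partition. Classifying vertices by such densities is an idea of {\L}uczak~\cite{Lu}; see also~\cite{ABGKM}. We record the resulting configuration as follows.

\begin{dfn}
A \emph{mirror graph} consists of a blue edge $zz'$ and a set $W$ of further vertices with a fixed-point-free involution $v\mapsto v'$. We require that $w(u,v)=w(u,v')$ and $w(v,z)=w(v',z')$ for all $u,v\in W$. Moreover, no vertex is red to one of $z,z'$ and blue to the other. So the colours of $vz$ and $vz'$ give each $v\in W$ one of the \emph{types} rr, bb, rg, bg, gg. Measures on mirror graphs are required to vanish on $z$ and $z'$.
\end{dfn}

\begin{lemma}\label{lem:reg}
Let $0<\theta<\delta_\chi(\ccF_t)$. Then some $\ccF_t$-free mirror graph has a feasible measure of mass greater than $\frac2{2-\theta}$.
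\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\theta+\eps<\delta_\chi(\ccF_t)$, and constants $\eta\ll d\ll\eps,1/t$ such that $1/d$ is an even integer. Let $G$ be $\ccF_t$-free with $\delta(G)\ge(\theta+\eps)n$ and sufficiently large chromatic number.

By the multicolour regularity lemma (see~\cite{KS}) there is a partition $U_0\cup U_1\cup\dots\cup U_m$ of $V(G)$ with the following properties. The number $m\ge1/\eta$ is bounded in terms of $\eta$, we have $|U_0|\le\eta n$ and $|U_1|=\dots=|U_m|$, and for each $i\ge1$ all but at most $\eta m$ pairs $(U_i,U_j)$ are $\eta$-regular in both red and blue.

Let $W=\{1,1',\dots,m,m'\}$. Colour the four edges between $\{i,i'\}$ and $\{j,j'\}$ red if $(U_i,U_j)$ is regular with red density at least $d$. Failing that, colour them blue if the pair is regular with blue density at least $d$. All other edges in $W$ are green. The average weight from any vertex of $W$ to $W$ is at least $\theta+\eps-3d-6\eta$.

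For a vertex $x$ of $G$ let $\rho_i$ and $\nu_i$ be the proportions of $U_i$ that are red to $x$ and adjacent to $x$, both rounded down to multiples of $d$. There are boundedly many possible sequences $(\rho_i,\nu_i)_{i\le m}$, so two adjacent vertices $x,x'$ share the same one. Add a blue edge $zz'$ to $W$ and give $i$ and $i'$ the type
\[
\begin{array}{lll}
\text{gg if }\nu_i=0,\qquad&\text{bg if }\rho_i=0<\nu_i\le\frac12,\qquad&\text{rg if }0<\rho_i\le\nu_i\le\frac12,\\[2pt]
\text{rr if }\rho_i+\nu_i>1,\qquad&\multicolumn{2}{l}{\text{bb if }\nu_i>\frac12\text{ and }\rho_i+\nu_i\le1.}
\end{array}
\]
In each case the average weight from $z$ to $\{i,i'\}$ is at least $\rho_i+\nu_i$. So the average weight from $z$ or $z'$ to $W$ is at least $\theta+\eps-2d-2\eta$. Thus the uniform measure on $W$ of mass $2/(2-\theta-\eps/2)$ is feasible.

Suppose that the mirror graph has a clique $Y$ and a nonempty red clique $X\subseteq Y$ with $|X|+|Y|=t$. For each $i$ at most one of $i,i'$ is in $Y$. By symmetry we may assume that $z'\notin X$, and that $z'\in Y$ only if $z\in Y$. Map $z$ to $x$ and $z'$ to $x'$.

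For each vertex $i$ or $i'$ of $Y$, at least $d|U_i|$ vertices of $U_i$ have the required edges to these images. If $z'\notin Y$, this is immediate from the types. If $z'\in Y$, the type is bb or rr. Then the common neighbours of $x,x'$ have density at least $2\nu_i-1\ge d$ in $U_i$. For type rr, those that are red to $x$ have density at least $\rho_i+\nu_i-1\ge d$. The usual greedy embedding along regular pairs now finds a copy of $(X,Y)$ in $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:mirror}
Let $r\ge2$. If an $\ccF_{2r+1}$-free mirror graph has a feasible measure of mass $M>r-\frac12$, then $r\ge3$ and $M\le r-\frac7{15}$.
\end{lemma}

\begin{proof}
There is no $(r+2)$-clique by Corollary~\ref{cor:cliques}, and no $(r+1)$-clique contains an $RK_r$. Furthermore,
\begin{equation}\label{eq:triangle}
\text{no blue triangle $\Delta$ is joined in red to a red $(r-2)$-clique $A$.}
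\end{equation}
Indeed, otherwise some vertex $v$ satisfies $\phi_A(v)+\frac12\phi_\Delta(v)<1$. It is green to exactly one vertex of $\Delta$, red to another one, and red to $A$. Swapping $v$ into $A\cup\Delta$ gives an $(r+1)$-clique containing an $RK_r$.

From now on all inequalities between functions are meant on $W$. The function $\psi=\frac12(\phi_z+\phi_{z'})$ takes the values $0,\frac12,\frac12,\frac34,1$ on the types rr, bb, rg, bg, gg.

Let $K$ be a largest clique of vertices of types rr and bb; so $|K|\le r-1$. Choose it with the least number $b$ of bb-vertices. Subject to this, minimise the number $m$ of its rr-vertices that lie on a blue edge inside $K$. Put $\kappa=\frac23$ if $b=0$ and $\kappa=\frac34$ otherwise. Let $h$ be the combination of the $\phi_u$, $u\in K$, with coefficient $\frac12$ on the bb-vertices, $\kappa$ on the $m$ vertices just mentioned, and $1$ on the others. Thus
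\[
\|h\|=|K|-\tfrac b2-(1-\kappa)m\,.
\]

We claim that $h\ge1$ on type rr. A vertex $v$ of this type is green to some $u\in K$. If $h(v)<1$, then $u$ is unique and its coefficient is less than $1$. By the minimality of $b$ this coefficient is $\kappa$. A blue edge from $v$ to $K$ would contribute at least $1-\kappa$ to $h(v)$, so there is none. But then swapping $v$ into $K$ decreases $m$. This proves the claim.

Below, $S$ denotes an independent set and $y$ a vertex of $S$. If $S$ is empty, terms involving $y$ are to be omitted.

\smallskip
\emph{First Case: $|K|\le r-2$.}
\smallskip

Since $h+2\psi\ge1$, we have $\|h\|>r-\frac52$. This forces $|K|=r-2$ and $b=m=0$, because $b=0$ excludes $m=1$. So $K$ is a red clique that is red to $z$.

Let $S$ consist of the vertices of types rg and bg that are red to $K$. If $u,v\in S$ were adjacent, then after passing to mirror images both would be adjacent to $z$. The triangle $uvz$ would be blue, since a red edge in it gives an $RK_r$ inside an $(r+1)$-clique. This contradicts~\eqref{eq:triangle}, so $S$ is independent.

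Every vertex not of type rr has $\psi\ge\frac12$, and it is of type gg, belongs to $S$, or has $h\ge\frac12$. Hence $h+\psi+\frac12\phi_y\ge1$, which gives the contradiction $M\le r-\frac12$.

\smallskip
\emph{Second Case: $|K|=r-1$.}
\smallskip

Call a vertex \emph{covered} if it is green to some vertex of $K$. Covered vertices satisfy $h+\psi\ge1$. Let $S$ consist of the uncovered vertices of types rg and bg; all other uncovered vertices have type gg. An edge in $S$ would, after passing to mirror images, form an $(r+2)$-clique with $K+z$. So $S$ is independent.

Therefore $h+\psi+\frac12\phi_y\ge1$, whence $\frac b2+(1-\kappa)m<1$. If $(b,m)=(0,0)$, then $K+z$ is an $RK_r$ inside $K+z+z'$. The case $(1,0)$ contradicts~\eqref{eq:triangle}. So $(b,m)$ is $(1,1)$ or $(0,2)$. In both cases $K$ has exactly one blue edge, and in particular $r\ge3$.

Let $p$ be an end of this edge, namely the bb-vertex if $b=1$. Then $K-p+z$ and $K-p+z'$ are red $(r-1)$-cliques. Consequently, every $v\in S$ of type rg is blue to a vertex of $K-p$ and has $h(v)\ge\kappa/2$.

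If $(b,m)=(1,1)$, this shows $h+\psi+\frac14\phi_y\ge1$, and thus $M\le r-\frac12$. So $(b,m)=(0,2)$ and $\|h\|=r-\frac53$. If every vertex of $S$ is blue to a vertex of $K$, then $h+\psi+\frac16\phi_y\ge1$, and again $M\le r-\frac12$. Hence we can choose $y\in S$ red to $K$. We contend that
\[
h+\tfrac45\psi+\tfrac25\phi_y\ge1\,.
\]
This is clear for type rr. Other covered vertices receive at least $\frac23+\frac25$. Vertices of $S$ receive at least $\frac35+\frac25$ for type bg and at least $\frac13+\frac25+\frac25$ for type rg. An uncovered vertex $v$ of type gg cannot be red to $K+y$, for then the $(r+1)$-clique $K+y+v$ would contain an $RK_r$. So it receives at least $\frac45+\frac15$. We conclude that $M\le r-\frac53+\frac65=r-\frac7{15}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The lower bounds were shown in the introduction. If one of the upper bounds failed, Lemma~\ref{lem:reg} would produce a mirror graph contradicting Lemma~\ref{lem:mirror}.
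\end{proof}

\section{The proof of Theorem~\ref{thm:even}}\label{sec:even}

If a partition as described exists, then red cliques have at most $r-1$ vertices. A clique has at most two vertices in each $V_i$, and if it has two, then it meets $C_i$. By~(iii) this happens for at most one $i$. So cliques have at most $r$ vertices and $G$ is $\ccF_{2r}$-free.

For the converse, let $G$ be $\ccF_{2r}$-free with a feasible measure of mass $M>r-\frac45$. Increasing weights keeps the measure feasible, and (i)--(iii) survive decreasing weights. So, as in~\cite{LR}, we may assume that no weight can be increased without destroying $\ccF_{2r}$-freeness. Set
\[
\lambda=r-\tfrac23-M<\tfrac2{15}\,.
\]

There is no $RK_r$ and, by Corollary~\ref{cor:cliques}, no $(r+1)$-clique. Thus every vertex is green to some vertex of each $r$-clique, and no vertex is red to a red $(r-1)$-clique. A maximal clique $Y$ satisfies $\phi_Y\ge1$ and hence $|Y|\ge M$. So every clique extends to an $r$-clique.

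\begin{dfn}
A \emph{frame} is an $r$-clique $Y$ with exactly one blue edge. The ends of this edge are its \emph{pair} and the other vertices are its \emph{singletons}. The pair and the individual singletons are the $r-1$ \emph{blocks} of $Y$. The \emph{cell} of a block consists of the vertices that are red to all other blocks. For $y\in Y$ we denote the cell of the block containing $y$ by $Q(Y,y)$.
\end{dfn}

Recolouring a blue edge red creates no $(r+1)$-clique, so it must create an $RK_r$. Hence every blue edge is the pair of a frame; this is the argument of~\cite[Lemma~4.3]{LR}.

\begin{lemma}\label{lem:blue}
The blue neighbours of any vertex form an independent set.
\end{lemma}

\begin{proof}
Suppose that $xz$ and $yz$ are blue and that $x,y$ are adjacent. Let $A$ and $A'$ be the sets of singletons of frames with pairs $xz$ and $yz$, and let $D\cup\{x,y,z\}$ be an $r$-clique with $|D|=r-3$. Put
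\[
h=2\phi_{A+x}+2\phi_{A'+y}+\phi_D+3\phi_z\,.
\]
As $\|h\|=5r-4<5M$, it suffices to show $h(v)\ge5$ for every vertex $v$.

Both $\phi_{A+x}$ and $\phi_{A'+y}$ are at least $\frac12$ everywhere, which settles the case that $v$ is green to $z$. Otherwise $v$ is green to a vertex of $A+x$ and to a vertex of $A'+y$, so the first two terms contribute at least $4$. If $v$ is blue to $z$, we are done. If $v$ is red to $z$, then $\phi_A(v),\phi_{A'}(v)\ge\frac12$, and $v$ is green to a vertex of $D+x+y$. In each case we gain another $1$.
\end{proof}

In particular, no vertex has two blue edges to a clique. For a frame $Y$ with pair $pq$ define
\[
g_Y=\phi_{Y-p-q}+\tfrac23(\phi_p+\phi_q)\,,\qquad\text{so that}\qquad\|g_Y\|=M+\lambda\,.
\]
Every cell is red to a red $(r-2)$-clique and therefore spans no red edge. The cell of a singleton is even independent, and $g_Y=1$ on it. A vertex in the cell of the pair is green to one of $p,q$ and blue or green to the other, so $g_Y$ equals $1$ or $\frac43$ there. A vertex outside the cells has non-red edges to two blocks and at least one green edge to $Y$, so it has $g_Y\ge\frac76$. By~\eqref{eq:basic} we get $\lambda\ge0$, and
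\begin{equation}\label{eq:outside}
\text{the vertices outside the cells of a frame have measure at most $6\lambda$.}
\end{equation}

\begin{lemma}\label{lem:frame}
Every $r$-clique is a frame.
\end{lemma}

\begin{proof}
The blue edges of an $r$-clique form a nonempty matching. Suppose that $Y$ is an $r$-clique with $j\ge2$ blue edges, where $j$ is minimal. Let $h$ have coefficient $\frac23$ on their $2j$ ends and $1$ on the rest of $Y$. Let $S$ be the set of vertices that are green to one of these ends and red to the rest of $Y$. Then $h\ge1-\frac13\one_S$, whence $\mu(S)\ge2(j-1)-3\lambda>0$.

Swapping a vertex of $S$ into $Y$ removes one blue edge, so $j=2$. For each of the two blue edges fix a frame containing it. A vertex of $S$ is green to one end and red to the other end of one of these edges, and thus lies outside the cells of the corresponding frame. Now~\eqref{eq:outside} yields $2-3\lambda\le12\lambda$, contrary to $\lambda<\frac2{15}$.
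\end{proof}

There are two kinds of vertices outside the cells of a frame $Y$.
\begin{itemize}
\item A \emph{switch} has exactly one green edge to $Y$. Since swapping it into $Y$ gives a frame, it is green to a vertex of the pair, blue to one singleton, and red to the rest of $Y$. So it has $g_Y=\frac76$.
\item A \emph{stray} has at least two green edges to $Y$, and hence $g_Y\ge\frac53$.
\end{itemize}
The \emph{core} of a cell consists of its vertices with exactly one green edge to $Y$. For singletons, core and cell coincide.

\begin{lemma}\label{lem:sizes}
Let $Y$ be a frame with pair $pq$.
\begin{enumerate}
\item[(a)] The strays have measure less than $\frac15$. The vertices with at least two green edges to $Y$ have measure less than $\frac25$.
\item[(b)] Every core has measure greater than $\frac35$, and that of the pair greater than $\frac45$.
\item[(c)] The set $S$ of all strays and all switches green to $p$ has measure less than $\frac35$.
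\end{enumerate}
\end{lemma}

\begin{proof}
The sets in~(a) satisfy $g_Y\ge\frac53$ and $g_Y\ge\frac43$, respectively. Let $Q_x$ be the cell of a singleton $x$ and let $Q_{pq}$ be the core of the pair. Going through cells, switches, and strays one finds
\begin{align*}
g_Y-\tfrac13\phi_x&\ge1-\tfrac13\one_{Q_x}\,,\\
g_Y-\tfrac16(\phi_p+\phi_q)&\ge1-\tfrac14\one_{Q_{pq}}\,,\\
g_Y+\tfrac13\phi_p-\tfrac16\phi_q&\ge1+\tfrac12\one_S\,.
\end{align*}
The coefficient sums on the left are $r-1$, $r-1$, and $r-\frac12$. All claims now follow from~\eqref{eq:basic}.
\end{proof}

The next two lemmata compare the cells of different frames.

\begin{lemma}\label{lem:switch}
If a switch $v$ of a frame $Y$ is green to $p\in Y$, then no cell of any frame contains both $p$ and $v$.
\end{lemma}

\begin{proof}
Let $x$ be the singleton blue to $v$, and let $Z$ be the set of vertices that are red to neither $p$ nor $v$. We first show that
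\[
h=g_Y-\tfrac13\phi_x+\tfrac23\phi_v\ge1+\tfrac23\one_Z\,.
\]
Consider a vertex $u$. If $u$ is red to $x$, then by Lemma~\ref{lem:blue} it is red or green to $v$, and $g_Y(u)\ge1$ suffices. If $u$ is blue to $x$, then it is green to $v$ and $h(u)\ge\frac76-\frac16+\frac23=\frac53$. If $u$ is a stray, then $h(u)\ge\frac43+\frac23\phi_v(u)$, which is enough as well.

In the remaining case $u\in Q(Y,x)$, so $u\notin Z$. Both $u$ and $v$ are red to the red $(r-2)$-clique $Y-x-p$. Hence $uv$ is not red and $h(u)\ge1$. Since $\|h\|=r-\frac13$, we obtain $\mu(Z)<\frac7{10}$.

Now suppose that a cell $Q'$ of a frame $Y'$ contains $p$ and $v$. Then $Q'\subseteq Z$, so by Lemma~\ref{lem:sizes}(b) it is the cell of a singleton $x'$. Both $Y'-x'+p$ and $Y'-x'+v$ are frames. Therefore $g_{Y'}-\phi_{x'}\ge1$ at every vertex that is red to $p$ or to $v$. Thus $g_{Y'}-\phi_{x'}\ge1-\one_Z$, which gives the contradiction $\mu(Z)\ge1-\lambda>\frac7{10}$.
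\end{proof}

\begin{lemma}\label{lem:glue}
If two frames $Y,Y'$ share a vertex $z$, then there is no red edge between $Q=Q(Y,z)$ and $Q'=Q(Y',z)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $z$ is in the pair of $Y$ or a singleton of both frames. A vertex $v\in Q'\sm Q$ is not red to $z$, so it lies outside the cells of $Y$. Suppose it is a switch of $Y$. By Lemma~\ref{lem:switch} it is not green to $z$. So $vz$ is blue and $z$ is a singleton of $Y$, hence also of $Y'$. This contradicts the independence of $Q'$. Thus $Q'\sm Q$ consists of strays of $Y$.

Suppose that $x\in Q$ and $y\in Q'$ form a red edge, and extend it to a frame $Y''$. A vertex of $Q\cap Q'$ is red to neither $x$ nor $y$, so it lies outside the cells of $Y''$. If it were a switch, it would be green to $x$ or $y$, contrary to Lemma~\ref{lem:switch}. Thus $Q\cap Q'$ consists of strays of $Y''$. Altogether $\mu(Q')<\frac25$, which contradicts Lemma~\ref{lem:sizes}(b).
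\end{proof}

\begin{lemma}\label{lem:parts}
There is a partition of $V(G)$ into sets $V_1,\dots,V_{r-1}$ spanning no red edges.
\end{lemma}

\begin{proof}
Fix a frame $Y$ with cells $Q_1,\dots,Q_{r-1}$, and let $V_i$ be the set of vertices with no red edge to $Q_i$.

Suppose that $V_i$ spans a red edge $xy$, and extend it to a frame. Every vertex of $Q_i$ is a stray of this frame or a switch green to $x$ or $y$. At most one of $x,y$ is in the pair. So Lemma~\ref{lem:sizes}(c) gives $\mu(Q_i)<\frac35$, contrary to part~(b) of that lemma.

It remains to show that the $V_i$ cover $V(G)$, since overlaps can be removed arbitrarily. Given $v$, take a frame $Y'\ni v$. By Lemma~\ref{lem:sizes} the core of $Q(Y',v)$ contains a vertex $z$ with exactly one green edge to $Y$. Swap $z$ into both frames. In the frame arising from $Y'$, the cell of $z$ is still $Q(Y',v)$. In the frame arising from $Y$, the cell of $z$ contains some $Q_i$: either $z\in Q_i$, or $z$ is a switch and $Q_i$ is the cell of the singleton blue to $z$. Lemma~\ref{lem:glue} shows $v\in V_i$.
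\end{proof}

A vertex that is red to a red $(r-2)$-clique lies in the unique part $V_i$ missed by this clique. Hence the cells of any frame lie in distinct parts, one in each. In particular, every blue edge lies inside a part.

Let $B$ be the set of all vertices that are singletons of some frame.

\begin{lemma}\label{lem:B}
The set $B$ spans no blue edge.
\end{lemma}

\begin{proof}
Suppose that $uv$ is blue, say inside $V_1$, and that $u$ and $v$ are singletons of frames $Y$ and $Y'$. Put $Q=Q(Y,u)$ and $Q'=Q(Y',v)$, and let $pq$ be the pair of $Y$.

We first show $\mu(V_1\sm Q)<\frac35$. This set consists of strays of $Y$ and of switches blue to $u$. If these switches are all green to the same vertex of the pair, Lemma~\ref{lem:sizes}(c) applies. Otherwise we can swap two of them into $Y$, one for $p$ and one for $q$, obtaining frames $Y_p$ and $Y_q$. The pairs of these frames lie in $V_1$, so their switches do not. A vertex lying in the cells of both pairs is red to $Y-u$ and thus belongs to $Q$. Hence every vertex of $V_1\sm Q$ is a stray of $Y_p$ or $Y_q$, and $\mu(V_1\sm Q)<\frac25$.

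As $Q'\subseteq V_1$ and $\mu(Q')>\frac35$, there is a vertex $z\in Q\cap Q'$. The function $f=g_Y-\phi_u$ satisfies
\[
f\ge\tfrac23\ \text{ outside $Q$}\qquad\text{and}\qquad f\ge1\ \text{ outside $V_1$.}
\]
The first bound follows from the values of $g_Y$ on cells, switches, and strays. For the second, let $x\notin V_1$. If $x$ is red to $u$, then $f(x)=g_Y(x)\ge1$. Otherwise $x$ is green to $u$ and is a stray, so it is green to a second vertex of $Y$. If that is a singleton, we are done. If it is $p$, say, then we use that $x$ is not red to $Y-u-p$, and get $f(x)\ge\frac23+\frac13$. Likewise, $f'=g_{Y'}-\phi_v$ is at least $\frac23$ outside $Q'$ and at least $1$ outside $V_1$.

Let $A$ be the set of singletons of a frame with pair $uv$, and put
\[
h=\tfrac14(f+f')+\tfrac12\phi_A+\tfrac13(\phi_u+\phi_v+\phi_z)\,.
\]
Then $\|h\|=r-\frac56<M$, so it suffices to prove $h(x)\ge1$ for all $x$.

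If $x\notin V_1$, the first term is at least $\frac12$. Moreover, $\phi_A(x)\ge\frac12$ and $x$ is green to a vertex of $A+u+v$, so the other terms contribute at least $\frac12$.

If $x\in V_1$, then $x$ is red to none of $u,v,z$, and it is not blue to both $u$ and $v$. If $x$ is blue to $z$, then $x\notin Q\cup Q'$ and $h(x)\ge\frac13+\frac23$. If $x$ is green to $z$ and blue to $u$, then $x\notin Q$ and $h(x)\ge\frac16+\frac56$; the case that it is blue to $v$ is symmetric. If $x$ is green to all three vertices, then the last term equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Set $B_i=V_i\cap B$ and $C_i=V_i\sm B$. Lemmata~\ref{lem:blue} and~\ref{lem:parts} give~(i), and Lemma~\ref{lem:B} then gives~(ii). If $x\in C_i$ and $y\in C_j$ were adjacent for some $i\ne j$, they would lie in a common frame. Being in different parts they would not be its pair, so one of them would belong to $B$. This proves~(iii).
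\end{proof}

\section{The proofs of Theorem~\ref{thm:transfer} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Take a uniform feasible measure of mass $M=r-1+s$ with $s>\frac\alpha{2-\alpha}\ge\frac15$. Since $\lambda\ge0$ in Section~\ref{sec:even}, we have $s\le\frac13$. For the partition given by Theorem~\ref{thm:even} write
\[
\beta_i=\mu(B_i),\qquad\gamma_i=\mu(C_i),\qquad\gamma=\textstyle\sum_i\gamma_i,\qquad s_i=\beta_i+\gamma_i-1\,,
\]
so that $\sum_is_i=s$. For $v\in V_i$ let $d(v)$ be the measure of its blue neighbourhood in $V_i$. Feasibility yields
\begin{equation}\label{eq:deg}
d(v)\ge2s_i\ \text{ for }v\in B_i\qquad\text{and}\qquad d(v)\ge2s_i+2(\gamma-\gamma_i)\ \text{ for }v\in C_i\,.
\end{equation}
Applying this to a vertex of $B_i$, or of $C_i$ if $B_i$ is empty, we get $\gamma_i\ge2s_i$; for empty $V_i$ this is trivial. In particular, some $C_i$ is nonempty.

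If $C_i$ spans an edge, its ends have disjoint neighbourhoods in $V_i$, whence
\begin{equation}\label{eq:edge}
\beta_i+\gamma_i\ge4s_i+4(\gamma-\gamma_i)\,,\qquad\text{i.e.,}\qquad3s_i+4(\gamma-\gamma_i)\le1\,.
\end{equation}
If this happened for two indices, say $1$ and $2$, we would obtain
\[
2\ge3(s_1+s_2)+4(\gamma_1+\gamma_2)+8\sum_{i>2}\gamma_i\ge11s\,,
\]
contrary to $s>\frac15$. So we may assume that $C_1\ne\varnothing$ and that $C'=C_2\cup\dots\cup C_{r-1}$ is independent. Its measure $\gamma'=\gamma-\gamma_1$ is at least $2(s-s_1)$.

Next we show that
\begin{equation}\label{eq:B1}
\beta_1\ge2s_1+2\gamma'\qquad\text{whenever }C'\ne\varnothing\,.
\end{equation}
If $C_1$ is independent, this follows from~\eqref{eq:deg}. Otherwise, by~\eqref{eq:edge}, it suffices to prove $\beta_1\ge\gamma_1$. Take $v\in C_j$ with $j\ge2$. From $d(v)\le1+s_j$ and~\eqref{eq:deg} we get
\[
1\ge s_j+2(\gamma-\gamma_j)\ge s-s_1+2\gamma_1\,,
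\]
and hence $2\gamma_1<1+s_1=\beta_1+\gamma_1$.

Let $T$ arise from the blue graph on $V_1$ by adding $2|C'|$ new vertices, each with neighbourhood $B_1$. This graph is triangle-free. We obtain the desired homomorphism by fixing $V_1$, sending $C'$ to one of the new vertices, and sending $B_2,\dots,B_{r-1}$ to the vertices of $K_{r-2}$. By~\eqref{eq:deg} and~\eqref{eq:B1},
\[
\frac{\delta(T)}{|V(T)|}\ge\frac{2s_1+2\gamma'}{1+s_1+2\gamma'}\ge\frac{2s}{1+s}>\alpha\,.
\]
The second inequality is equivalent to $s_1+(1-s)\gamma'\ge s$, which holds because $s\le\frac12$ and $\gamma'\ge\max\{0,2(s-s_1)\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
The constants in (a)--(c) are $\theta_r(\frac25)$, $\theta_r(\frac{10}{29})$, and $\theta_r(\frac13)$. So these parts follow from Theorems~\ref{thm:K3} and~\ref{thm:transfer}.

In~(d) the same theorems give a homomorphism $\pi$ from the underlying graph of $G$ to a $K_{r+1}$-free graph $\Gamma$ of bounded order. Define a coloured graph on $V(\Gamma)\times[r-1]$ as follows. The edge between $(a,i)$ and $(a',i')$ is green unless $aa'\in E(\Gamma)$, in which case it is blue for $i=i'$ and red for $i\ne i'$. This coloured graph has no $RK_r$ and no $(r+1)$-clique, so it is $\ccF_{2r}$-free. Sending $v\in V_i$ to $(\pi(v),i)$ is a homomorphism.
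\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:J}]
We keep the notation from the proof of Theorem~\ref{thm:transfer}. The two hypotheses allow us to take $s>\frac14$ and $s>\frac{k+1}{4k+3}$, respectively. So $T$ is bipartite by Theorem~\ref{thm:K3}(a).

If $C'$ is empty, we replace $B_1,C_1$ by the colour classes of $T$. Otherwise $B_1$ lies in one colour class, and we move the vertices of $C_1$ in that class to $B_1$. Now all sets $B_i$, $C_i$ are independent and (i)--(iii) still hold. Hence $G$ is homomorphic to $J_{r,\ell}$, where $\ell\ge1$ is the number of nonempty sets $C_i$. This proves the first claim.

Let $C_1,\dots,C_\ell$ be the nonempty ones. Feasibility gives $\gamma+\frac12\beta_i\le1$ and $\beta_i+\frac12\gamma_i\le1$ for $i\le\ell$, and $\beta_i\le1$ for $i>\ell$. Adding these inequalities with the factors $\frac2{4\ell-1}$, $\frac{4\ell-2}{4\ell-1}$, and $1$ yields $s\le\frac\ell{4\ell-1}$. The right side decreases with $\ell$, so $s>\frac{k+1}{4k+3}$ forces $\ell\le k$.

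The first constant is optimal by Corollary~\ref{cor:profile}, since $\chi(J_{r,r-1})=r$. For the second, put $\ell=k+1$. The same three factors, placed on the $c_i$, on the $b_i$ with $i\le\ell$, and on the other $b_i$, form a feasible measure on $J_{r,\ell}$ of mass $r-1+\frac\ell{4\ell-1}$.

It remains to see that there is no homomorphism from $J_{r,\ell}$ to $J_{r,k}$. Group the vertices of the target into $r-1$ classes according to their index. A homomorphism would send $b_1,\dots,b_{r-1}$ to distinct classes, and each $c_i$ to a second vertex in the class receiving $b_i$. But only $k$ classes have two vertices.
\end{proof}

\end{document}
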